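# Universality of the generalized Gaudin–Mehta law for weakly non-Hermitian random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bothner and Little found the limiting spacing law of eigenvalue real parts in the Gaussian elliptic ensemble at weak non-Hermiticity. We prove that this law, and the full complex eigenvalue process, are universal for Wigner-type matrices with no smoothness assumption on the entries. For the empirical spacing distribution, the Hermitian part can be any matrix with sine-process statistics and delocalized eigenvectors. We also prove universality at the edge. In the Gaussian case we extend the spacing theorem, with a rate, to every degree of non-Hermiticity.

## 1. Introduction

### 1.1 Known results

Normalize the GUE to have density proportional to $e^{-n\operatorname{tr}H^2/2}$, and let $\rho_{sc}(E)=\frac1{2\pi}\sqrt{(4-E^2)_+}$. The elliptic Ginibre matrix with parameter $\tau\in[0,1)$ is $\sqrt{(1+\tau)/2}\,H+i\sqrt{(1-\tau)/2}\,H'$, where $H,H'$ are independent GUE matrices. Its eigenvalues $z=x+iy\in\mathbb C^n$ have density proportional to
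$$|\Delta(z)|^2\exp\Big(-\frac{n|x|^2}{1+\tau}-\frac{n|y|^2}{1-\tau}\Big),\tag{1}$$
where $\Delta$ is the Vandermonde determinant.

Fix $E\in(-2,2)$ and $\sigma>0$. Put $\rho=\rho_{sc}(E)$ and $\tau=1-\sigma^2/(n\rho^2)$. The correlation functions of the points $n\rho(z_j-E)$ then converge locally uniformly to those of the determinantal process $\mathrm{FKS}_\sigma$ with kernel
$$\mathcal K_\sigma(z,w)=\frac{e^{-((\Im z)^2+(\Im w)^2)/(2\sigma^2)}}{2\pi^{3/2}\sigma}\int_{-\pi}^{\pi}e^{-\sigma^2u^2}\cos\big(u(z-\bar w)\big)\,du .$$
This was discovered by Fyodorov, Khoruzhenko and Sommers [FKS1] and proved in [ACV, Theorem 3]; see also [BL1, Proposition 1.10]. The process is invariant under real translations.

Let $G_\sigma(s)=\det(1-\mathcal K_\sigma)_{L^2((0,s)\times\mathbb R)}$. Bothner and Little [BL1, Theorem 1.12] proved that the limiting spacing distribution of the real parts is
$$\wp(s,\sigma)=1+G_\sigma'(s).$$
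They also expressed $G_\sigma$ through an integro-differential Painlevé function [BL1, Theorem 1.13]. Their results concern Gaussian matrices and fixed $\sigma$.

Universality for independent non-Gaussian entries was predicted in [FKS2]. The best result I know is due to Osman [O, Theorem 2]. He proved vague convergence of the bulk $k$-point function when $H,H'$ are independent Wigner matrices with a subgaussian entry density that is sufficiently smooth, depending on $k$. This excludes discrete entries. It also does not determine the spacings of real parts, which depend on entire vertical strips.

Universality for other types of model is studied in [ACV] (trace constraints) and [AB, A] (Coulomb gases). At the edge, the Gaussian limit was found by Bender [B] and analysed in [BL2]. I know of no edge universality theorem in this regime for independent non-Gaussian entries.

### 1.2 New results

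A *Wigner matrix* is a Hermitian $H$ such that $\sqrt nH$ has independent entries on and above the diagonal, as follows. The real and imaginary parts of the off-diagonal entries are i.i.d., centered, with variance $1/2$. The diagonal entries are i.i.d., centered, with variance $1$. Both laws are subgaussian and do not depend on $n$. Bernoulli entries are allowed.

A *noise matrix* is an $n\times n$ Hermitian $W$ with independent centered entries on and above the diagonal, such that
$$\mathbb E|W_{jk}|^2=1,\quad \mathbb EW_{jk}^2=0\quad(j<k),\qquad \sup_{n,j,k}\mathbb E|W_{jk}|^4<\infty .$$
We call $W$ *Gaussian* if $W/\sqrt n$ is GUE. Throughout, $W$ is a noise matrix independent of $H$, and $g,g_1,g_2,\dots$ are independent standard normal variables.

The sine process has kernel $\operatorname{sinc}(x-y)$, where $\operatorname{sinc}x=\sin(\pi x)/(\pi x)$. Let $\mathrm{Sine}_\sigma$ be the process obtained by adding an independent $N(0,\sigma^2/2)$ variable to each of its points. The symbol $\Rightarrow$ denotes convergence in law, in the vague topology for point processes.

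**Theorem 1 (bulk universality).** Let $H$ be a Wigner matrix, let $a_n\to a\in(0,\infty)$, and let $z_j$ be the eigenvalues of $H+ia_nW/n$. Fix $E\in(-2,2)$ and put
$$\rho=\rho_{sc}(E),\qquad \sigma=\sqrt2\,a\rho,\qquad \zeta_j=n\rho(z_j-E).$$

(a) $\{\zeta_j\}\Rightarrow\mathrm{FKS}_\sigma$. If every moment of the entries of $W$ is uniformly bounded, then all $k$-point correlation measures converge vaguely as well.

(b) $\{\Re\zeta_j\}\Rightarrow\mathrm{Sine}_\sigma$, and $G_\sigma$ is the gap probability of $\mathrm{Sine}_\sigma$. In particular,
$$\lim_{h\downarrow0}\lim_{n\to\infty}\mathbb P\big(\text{no }\Re\zeta_j\in(0,s]\ \big|\ \text{some }\Re\zeta_j\in(-h,0]\big)=1-\wp(s,\sigma).$$

The next theorem assumes neither independent entries nor a local law for $H$.

**Theorem 2 (empirical spacings, general Hermitian part).** Let $H$ be random Hermitian $n\times n$ matrices with eigenvalues $\lambda_j$ and orthonormal eigenvectors $v_j$. Let $\rho$ be a compactly supported, Hölder continuous probability density, and let $\mathsf E$ be an independent variable with density $\rho$. Assume:

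1. $(\mathsf E,\{n\rho(\mathsf E)(\lambda_j-\mathsf E)\})\Rightarrow(\mathsf E,\xi)$, where $\xi$ is a sine process independent of $\mathsf E$.
2. Either $\frac1n\sum_j\|v_j\|_\infty\to0$ in probability, or $W$ is Gaussian.

Let $a_n\to a\in(0,\infty)$, and let $r_1\le\dots\le r_n$ be the real parts of the eigenvalues of $H+ia_nW/n$. Then, weakly in probability,
$$\Sigma_n:=\frac1n\sum_{j<n}\delta_{(r_j,\;n\rho(r_j)(r_{j+1}-r_j))}\ \longrightarrow\ \Sigma:=\rho(E)\,dE\;\wp\big(ds,\sqrt2\,a\rho(E)\big).$$

Assumption 1 follows from sine universality at almost every fixed bulk energy. So Theorem 2 covers Wigner matrices and, for example, the unitarily invariant ensembles of [KSSV].

**Theorem 3 (edge universality).** Let $H$ be a Wigner matrix, let $\nu>0$, and let $z_j$ be the eigenvalues of $H+i\nu n^{-2/3}W$. The points $\zeta_j=n^{2/3}(z_j-2)+\nu^2n^{1/3}$ converge in law to a process that does not depend on the entry distributions. Moreover,
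$$\max_j\Re\zeta_j\ \Rightarrow\ \tfrac34\nu^4+\max_j(\mathfrak a_j+\nu g_j),$$
where $\{\mathfrak a_j\}$ is an Airy point process independent of the $g_j$.

**Theorem 4 (the Gaussian ensemble, all $\tau$).** Let $z_j$ have density (1).

(a) With $\mu_j$ the eigenvalues of a GUE matrix independent of the $g_j$,
$$\{\Re z_j\}\overset{d}{=}\Big\{\tfrac{1+\tau}2\,\mu_j+\sqrt{\tfrac{1-\tau^2}{4n}}\;g_j\Big\}.$$

(b) Fix $\varepsilon,s_0>0$. For $|E|\le2-\varepsilon$ put
$$\varrho=\frac{2\rho_{sc}(E)}{1+\tau},\qquad \sigma^2=\frac{n\varrho^2(1-\tau^2)}2,\qquad y_j=n\varrho\Big(\Re z_j-\frac{1+\tau}2E\Big).$$
Let $p_{n,\tau}(s)=\lim_{h\downarrow0}\mathbb P(\text{no }y_j\in(0,s]\mid\text{some }y_j\in(-h,0])$. There are $C,n_0$, depending only on $\varepsilon$ and $s_0$, such that for $n\ge n_0$, $0\le s\le s_0$ and every $\tau\in[0,1)$,
$$|1-p_{n,\tau}(s)-\wp(s,\sigma)|\le C(1+\sigma)/n .$$

The error is $O(1/n)$ at weak non-Hermiticity and $O(n^{-1/2})$ uniformly in $\tau$. For non-Gaussian matrices we obtain no rate, and we treat only the weak regimes stated above.

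### 1.3 Method

We show that the local spectrum is asymptotically a fixed random function of the local spectrum of $H$. The Gaussian case then identifies the limit. The main tool is the dimension-free estimate in Lemma 5.

The idea of locating eigenvalues through an orthogonal expansion of the characteristic polynomial comes from Bordenave, Chafaï and García-Zelada [BCG], who treat i.i.d. matrices outside the spectrum. Microscopic limits of Stieltjes transforms are studied by Aizenman and Warzel [AW]. Theorem 4(a) applies the standard computation of the position marginal of a Husimi function. For limiting gap probabilities, the Gaussian smoothing is already visible in the trace identities of [BL1, BL2].

## 2. A bound for renormalized determinants

Scalars stand for multiples of the identity matrix. For a normal matrix $B$ and $u\in\mathbb C$, define
$$\Phi(B,u)=e^{-t^2/2}\det\big(1+B(W+t)\big),\qquad t=\operatorname{tr}B-u .$$
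Thus $\Phi(0,u)=e^{-u^2/2}$.

In Sections 2 and 3, fix $q\ge2$ and $\kappa$ with $\mathbb E|W_{jk}|^{2q}\le\kappa$ for all $j,k$. The choice $q=2$ is always available. We write $\|\cdot\|_q$ for the $L^q$ norm over $W$. Constants may depend on $q$ and $\kappa$, but never on $n$.

**Lemma 5.** Let $B$ be normal with eigenvalues $b_j$, and let $P$ be an orthogonal projection commuting with $B$. If $L\ge1$, $\sum_j|b_j|^{7/4}\le L$ and $|u|\le L$, then
$$\|\Phi(B,u)-\Phi(BP,u)\|_q\le e^{CL^{14}}\,\|B(1-P)\|_{HS}.$$

No bound on $\operatorname{tr}B$ is required.

*Proof.* **Step 1: an orthogonal expansion.** Let $X$ be a matrix of $n^2$ indeterminates. For a set $S$ of ordered pairs, put $X^S=\prod_{(j,k)\in S}X_{jk}$. Obtain $[X]^S$ from $X^S$ by replacing each product $X_{jk}X_{kj}$, $j<k$, by $X_{jk}X_{kj}-1$. Both families are bases of the polynomials of degree at most one in each entry.

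By independence, $\mathbb E[X+W]^S=X^S$. So if $F$ is such a polynomial and
$$\bar F(X):=\mathbb EF(X+W)=\sum_Sc_SX^S,$$
then $F=\sum_Sc_S[X]^S$. We claim that
$$\|F(W)\|_q^2\le2\sum_SC^{|S|}|c_S|^2.\tag{2}$$

Group the terms as $F(W)=\sum_UF_U$, where $U$ is the set of unordered pairs underlying $S$. Each $F_U$ depends only on the independent entries indexed by $U$, and has mean zero in each of them separately. Real variables with this property satisfy
$$\Big\|\sum_UF_U\Big\|_q^2\le\sum_U(q-1)^{|U|}\|F_U\|_q^2 .$$
For $q=2$ this is orthogonality. In general it follows by induction on the number of entries from the inequality $\|Z+Z'\|_q^2\le\|Z\|_q^2+(q-1)\|Z'\|_q^2$, valid when $\mathbb E[Z'\mid Z]=0$ [R, Proposition 2.1]. Indeed, let $Z'$ collect the terms involving the last entry. Apply the induction hypothesis to $Z$, and to $Z'$ with that entry frozen, and then use Minkowski's inequality in $L^{q/2}$.

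Apply this to real and imaginary parts. At most $3^{|U|}$ sets $S$ correspond to a given $U$, and $\|[W]^S\|_q\le C^{|S|}$. This proves (2).

**Step 2: the coefficients.** A monomial in a minor of $W$ has nonzero mean only if the minor is principal and the monomial comes from a fixed-point-free involution. Hence a principal minor of size $k$ has mean $\mathbb E(ig)^k$, and every other minor has mean zero. (This is the classical matching-polynomial computation of Godsil and Gutman.) In other words, $W$ and the scalar matrix $ig$ have the same expected minors.

Take $F(X)=e^{-t^2/2}\det(1+B(X+t))$. Since $F(X+W)$ is a linear combination of minors of $W$,
$$\bar F(X)=\mathbb E_gF(X+ig)=\mathbb E_g\big[e^{-igt}\det(1+igB+BX)\big].$$
The second equality is a shift of the Gaussian integration variable.

Choose a common orthonormal eigenbasis $(v_j)$ of $B$ and $P$. For an index set $J$, write $b_J=\prod_{j\in J}b_j$ and $v_J=\bigwedge_{j\in J}v_j$. Put $\omega(w)=(1+w)e^{-w}$. Expanding in this basis gives
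$$\bar F(X)=\sum_J\beta_J(B)\,\langle v_J,(\Lambda^{|J|}X)v_J\rangle,$$
where
$$\beta_J(B)=b_J\,\mathbb E_g\Big[e^{ig(u-\sum_{j\in J}b_j)}\prod_{j\notin J}\omega(igb_j)\Big].$$

Each minor of size $k$ has $k!$ monomials, and distinct minors share none. So for any operator $\Theta$ on $\Lambda^k\mathbb C^n$, the squared moduli of the coefficients of $\operatorname{tr}(\Theta\,\Lambda^kX)$ sum to $k!\,\|\Theta\|_{HS}^2$. The Hilbert–Schmidt norm is unitarily invariant, so (2) yields
$$\|\Phi(B,u)-\Phi(BP,u)\|_q^2\le2\sum_kC^kk!\sum_{|J|=k}|\beta_J(B)-\beta_J(BP)|^2.\tag{3}$$

**Step 3: summation.** We have $|\omega(w)|\le\exp\min(|w|^2/2,\,2|w|)$ and $\omega'(w)=-we^{-w}$. Therefore
$$|\omega(w)|\le e^{2|w|^{7/4}},\qquad|\omega(w)-1|\le2|w|^2e^{2|w|^{7/4}}.$$
If $|J|=k$, Hölder's inequality gives $|\sum_{j\in J}b_j|\le Lk^{3/7}$. Young's inequality gives
$$L(1+k^{3/7})|g|+2L|g|^{7/4}\le g^2/4+C(L^{14}+k).$$

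Let $N=\{j:Pv_j=v_j\}$ and $\delta=\|B(1-P)\|_{HS}\le L$. If $J\subset N$, telescoping the product over $j\notin N$ gives
$$|\beta_J(B)-\beta_J(BP)|\le e^{C(L^{14}+k)}\delta^2|b_J|.$$
If $J\not\subset N$, then $\beta_J(BP)=0$ and $|\beta_J(B)|\le e^{C(L^{14}+k)}|b_J|$. Moreover,
$$e_k:=\sum_{|J|=k}|b_J|^2\le\Big(\sum_{|J|=k}|b_J|^{7/4}\Big)^{8/7}\le\Big(\frac{L^k}{k!}\Big)^{8/7},\qquad\sum_{|J|=k,\ J\not\subset N}|b_J|^2\le\delta^2e_{k-1}.$$
Hence (3) is at most
$$\delta^2e^{CL^{14}}\sum_k\frac{(CL^2)^k}{(k!)^{1/7}}.$$
The bound $x^k/(k!)^{1/7}\le2^{-k}e^{(2x)^7/7}$ finishes the proof. ∎

## 3. A deterministic Hermitian part

Let $D$ be a deterministic Hermitian matrix with eigenvalues $x_j$ and orthonormal eigenvectors $v_j$. Let $0<\nu\le\nu_0$; constants may now also depend on $\nu_0$. Define
$$\xi=\sum_j\delta_{x_j},\qquad K=1+\sum_j(1+|x_j|)^{-5/3},\qquad d=\max_j\frac{\|v_j\|_\infty}{(1+|x_j|)^{5/3}},$$
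$$\gamma=\sum_j\frac{x_j}{1+x_j^2},\qquad Q(z)=\operatorname{tr}(D-z)^{-1}-\gamma=\int\frac{1+xz}{(x-z)(1+x^2)}\,\xi(dx).$$
The last integral also defines $Q_\xi$ for an infinite configuration $\xi$ with $K<\infty$. We will repeatedly use
$$\sum_{|x_j|>R}x_j^{-2}\le CKR^{-1/3}\qquad(R\ge1).\tag{4}$$

We study the matrix
$$A=D+i\nu W-\nu^2\gamma .$$
Put $B(z)=i\nu(D-z)^{-1}$ and
$$\Pi(z)=\prod_j\omega\Big(\frac{i-z}{x_j-i}\Big)=e^{(z-i)(\gamma+Q(i))}\frac{\det(D-z)}{\det(D-i)}.$$
We use two normalizations of the characteristic polynomial of $A$:
$$\Psi(z):=\Pi(z)\,\Phi\big(B(z),i\nu Q(z)\big)=e^{\nu^2\gamma^2/2+(z-i)(\gamma+Q(i))}\frac{\det(A-z)}{\det(D-i)},$$
$$h(w):=\Phi(B(w),0)=e^{\nu^2(\gamma+Q(w))^2/2}\,\frac{\det(A-w-\nu^2Q(w))}{\det(D-w)}.$$
The function $\Psi$ is entire, and its zeros are the eigenvalues of $A$ with multiplicity. The function $h$ is holomorphic off $\operatorname{spec}D$. Comparing the two formulas gives
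$$\Psi\big(w+\nu^2Q(w)\big)=h(w)\,\Pi(w)\,e^{\nu^2Q(w)(Q(i)-Q(w)/2)}.\tag{5}$$

**Lemma 6.** There are $C_0,C$ such that the following hold for all $R\ge C_0K^{12}$.

(a) With probability at least $1-CR^{-1/4}$, the matrix $A$ has no eigenvalue $z$ with $|z|\ge R$ and $\operatorname{dist}(z,\operatorname{spec}D)\ge|z|/2$.

(b) The point $z_R=iR+\nu^2Q(iR)$ satisfies $|z_R|\le2R$, and $\mathbb P(|\Psi(z_R)|<e^{-CR^2})\le CR^{-q/8}$.

(c) With probability at least $1-CR^{-q/8}$, the matrix $A$ has at most $CR^{56}$ eigenvalues in $|z|\le R$.

*Proof.* Let
$$\Omega=\{w:\ |w|\ge K^{12},\ \operatorname{dist}(w,\operatorname{spec}D)\ge|w|/5\}.$$
For $w\in\Omega$ and $\theta\in[0,1]$,
$$11|x_j-w|\ge|x_j|+|w|\ge(1+|x_j|)^\theta|w|^{1-\theta}.$$
Writing $b_j$ for the eigenvalues of $B(w)$, we obtain
$$\sum_j|b_j|^{7/4}\le CK|w|^{-1/12},\qquad\sum_j|b_j|^2\le CK|w|^{-1/3},\qquad|Q(w)|\le CK|w|^{2/3}.$$
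Since $K\le|w|^{1/12}$, Lemma 5 with $P=0$ and $u=0$ gives
$$\|h(w)-1\|_q\le C|w|^{-1/8},\qquad|Q(w)|\le C|w|^{3/4}\qquad(w\in\Omega).\tag{6}$$

(a) Suppose $z$ is such an eigenvalue. For large $C_0$, the disc $|w-z|\le|z|/4$ lies in $\Omega$, and $\nu^2|Q(w)|<|z|/8$ on it. By Rouché's theorem there is $w_0$ with $|w_0-z|<|z|/8$ and $w_0+\nu^2Q(w_0)=z$. Then $h(w_0)=0$.

The sub-mean value inequality for $|h-1|^2$ on the disc $|w-w_0|\le|z|/8$ now gives
$$\int_{\Omega\cap\{|w|\ge R/2\}}|h(w)-1|^2\,\frac{d^2w}{|w|^2}\ge\frac\pi{100}.$$
By (6), the left side has expectation at most $CR^{-1/4}$. Apply Markov's inequality.

(b) The bound on $z_R$ follows from (6). We have $|Q(i)|=\sum_j(1+x_j^2)^{-1}\le2K$ and $|\det(D-iR)|\ge|\det(D-i)|$. Hence $|\Pi(iR)|\ge e^{-2KR}$. By (5) and (6), $|\Psi(z_R)|\ge e^{-CR^2}|h(iR)|$. Finally, $\mathbb P(|h(iR)|<1/2)\le CR^{-q/8}$ by (6).

(c) At most $K(1+9R)^{5/3}\le CR^2$ of the $x_j$ lie in $[-9R,9R]$. So there is $r\in[8R,9R]$ with $\big||x_j|-r\big|\ge c/R$ for all $j$.

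On the circle $|z|=r$ we then have $|x_j-z|\ge c(1+|x_j|)/R^2$. Consequently $B(z)$ and $u=i\nu Q(z)$ satisfy the hypotheses of Lemma 5 with $L=CR^4$. Also $\log|\Pi(z)|\le CKR^2$. Lemma 5 with $P=0$ gives $\mathbb E|\Psi(z)|\le e^{CR^{56}}$ on this circle.

By Cauchy's formula and Markov's inequality, $\max_{|z|\le7R}|\Psi|\le e^{CR^{56}}$ with probability at least $1-e^{-R}$. Combine this with (b), and apply Jensen's formula to the discs of radii $3R$ and $5R$ about $z_R$. ∎

For a sequence $D_n$, a subscript $n$ marks the corresponding quantities.

**Proposition 7.** Let $D_n$ be deterministic. Suppose that $\xi_n\to\xi$ vaguely, $\sup_nK_n<\infty$ and $\nu_n\to\nu>0$. Suppose also that $d_n\to0$ or that $W$ is Gaussian. Then the eigenvalue process of $A_n$ converges in law to a process $\mathcal Z_\nu(\xi)$ whose law depends only on $(\nu,\xi)$.

*Proof.* By (4), $Q_n\to Q_\xi$ locally uniformly off $\xi$. Since $\omega(w)=1+O(w^2)$, (4) also shows that $\Pi_n$ converges locally uniformly to a function determined by $\xi$.

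Fix $r<R$ with $\pm r,\pm R\notin\xi$. For large $n$, the number $m$ of eigenvalues of $D_n$ in $(-R,R)$ is constant. The $m\times m$ diagonal matrix $D_n^R$ of these eigenvalues, in increasing order, converges. Let $V$ be the $n\times m$ matrix of the corresponding eigenvectors, and set
$$\Psi_n^R(z)=\Pi_n(z)\,\Phi\big(B_n(z)VV^*,\,i\nu_nQ_n(z)\big).$$
On $|z|=r$ we have $|x_j-z|\ge c(1+|x_j|)$ for large $n$. Lemma 5 and (4) give
$$\limsup_n\ \sup_{|z|=r}\mathbb E|\Psi_n(z)-\Psi_n^R(z)|^2\le C_rR^{-1/3},\tag{7}$$
with $C_r$ independent of $R$. Writing $\theta_n(z)=\operatorname{tr}(D_n^R-z)^{-1}-Q_n(z)$, we have explicitly
$$\Psi_n^R(z)=\Pi_n(z)\,e^{\nu_n^2\theta_n(z)^2/2}\;\frac{\det\big(D_n^R+i\nu_nV^*WV-\nu_n^2\theta_n(z)-z\big)}{\det(D_n^R-z)}.\tag{8}$$

We claim that $V^*WV$ converges in law to an $m\times m$ Gaussian noise matrix. For Gaussian $W$ this is unitary invariance. Otherwise $\max|V_{jk}|\to0$. Fix a Hermitian $m\times m$ matrix $T$ and put $Z=VTV^*$. Then
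$$\operatorname{tr}(TV^*WV)=\sum_jZ_{jj}W_{jj}+2\sum_{j<k}\Re(Z_{kj}W_{jk}).$$
Here $\max|Z_{jk}|\to0$, and $\sum_jZ_{jj}^2\le\max_j|Z_{jj}|\operatorname{tr}|T|\to0$. So the diagonal sum is negligible, and the variance of the other sum tends to $\operatorname{tr}T^2$. Lyapunov's central limit theorem and the Cramér–Wold device prove the claim.

By (8), $\Psi_n^R$ converges in law in $L^2(\{|z|=r\})$, and the limit law depends only on $(\nu,\xi,r,R)$. By (7), the laws of $\Psi_n$ in this space form a Cauchy sequence in the Prokhorov metric. Their limit is the limit, as $R\to\infty$, of the preceding laws. It therefore depends only on $(\nu,\xi,r)$.

Since $r$ can be arbitrarily large, Cauchy's formula shows that $\Psi_n$ converges in law as a random entire function, for locally uniform convergence. By Lemma 6(b), the limit vanishes identically with probability at most $CR^{-1/4}$ for every large $R$, hence with probability zero. Hurwitz's theorem gives convergence of the zeros. ∎

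**Random $D_n$.** We apply Proposition 7 to random $D_n$, independent of $W$, as follows. Suppose that a vector of statistics including $(\nu_n,\xi_n,K_n,d_n)$ is tight. Along a subsequence it converges in law. By Skorokhod's theorem we may assume that it converges almost surely. We then draw $D_n$ and its eigenbasis from their conditional law given these statistics.

Proposition 7 applies to almost every realization, and we average by bounded convergence. The law of $\mathcal Z_\nu(\xi)$ is measurable in $(\nu,\xi)$, since it is obtained from (8) by taking limits.

## 4. Proof of Theorem 4(a)

Put $\alpha=(1+\tau)^2/(4n)$ and $\beta=(1-\tau^2)/(4n)$. On $\mathbb R^n$ define $\psi(\mu)=\Delta(\mu)e^{-|\mu|^2/(4\alpha)}$ and $\varphi(u)=e^{-|u|^2/(4\beta)}$. Let
$$T(x,y)=\int_{\mathbb R^n}\psi(\mu)\varphi(x-\mu)e^{iy\cdot\mu/(2\beta)}\,d\mu .$$

The polynomial $\Delta$ is harmonic. By the mean value property and analytic continuation,
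$$\int\Delta(\mu)e^{-c|\mu|^2+2c\,\mu\cdot w}\,d\mu=(\pi/c)^{n/2}e^{c\,w\cdot w}\Delta(w)\qquad(c>0,\ w\in\mathbb C^n).$$
Take $c=\frac{\alpha+\beta}{4\alpha\beta}$ and $w=\frac\alpha{\alpha+\beta}(x+iy)$. This gives
$$|T(x,y)|^2\propto|\Delta(x+iy)|^2\exp\Big(-\frac{|x|^2}{2(\alpha+\beta)}-\frac{\alpha|y|^2}{2\beta(\alpha+\beta)}\Big),$$
which is (1).

By Plancherel's theorem, $\int|T(x,y)|^2dy\propto(\psi^2*\varphi^2)(x)$. Up to normalization, $\psi^2$ is the density of the GUE eigenvalues multiplied by $(1+\tau)/2$, and $\varphi^2$ is the density of $n$ independent $N(0,\beta)$ variables. ∎

We record two consequences. First, let $H$ be GUE, let $W$ be Gaussian, and let $0<a^2\le n$. Then $H+iaW/n$ is $\sqrt{1+a^2/n}$ times an elliptic Ginibre matrix with $\tau=(n-a^2)/(n+a^2)$. Its eigenvalue real parts therefore have the law of
$$\big\{(1+a^2/n)^{-1/2}(\mu_j+ag_j/n)\big\}.\tag{9}$$

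Second, we can pass to limits in (9). Suppose that $\xi_n\Rightarrow\xi$, that $K_n$ is tight, and that $\nu_n\to\nu$. Then
$$\{x_j+\nu_ng_j:\ x_j\in\xi_n\}\Rightarrow\{x_j+\nu g_j:\ x_j\in\xi\}.\tag{10}$$
Indeed, by Chebyshev's inequality and (4), the conditional probability that some $x_j$ with $|x_j|>R$ moves by more than $|x_j|/2$ is at most $CK_nR^{-1/3}$. So distant points can be discarded.

## 5. The bulk

Write $m_n(z)=\frac1n\operatorname{tr}(H-z)^{-1}$, and let $m_{sc}$ be the Stieltjes transform of $\rho_{sc}$. We use the following published facts about Wigner matrices.

- **(W1)** For fixed $E\in(-2,2)$, all correlation measures of $\{n\rho_{sc}(E)(\lambda_j-E)\}$ converge vaguely to those of the sine process [TV]. Hence the process converges in law.
- **(W2)** $\max_j\|v_j\|_\infty\to0$ in probability. For each $k$, the $k$ largest of the points $n^{2/3}(\lambda_j-2)$ converge jointly to the $k$ largest Airy points [EYY].
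- **(W3)** For fixed $E\in(-2,2)$ there is $M_0$ such that, for large $n$, all $M_0/n\le\eta\le1$ and every $p\ge1$,
$$\big(\mathbb E|m_n(E+i\eta)-m_{sc}(E+i\eta)|^p\big)^{1/p}\le\frac{C_p}{n\eta}.$$
At $E=2$ the same holds with $p=1$. These bounds follow by integrating the tail estimates of [CMS, Theorems 2 and 1(i)].

### 5.1 A general criterion

Let $\mathsf E$ be a real random variable, possibly constant, independent of $(H,W)$. Let $\rho$ be a bounded continuous function with $\rho(\mathsf E)>0$ almost surely. Put
$$D_n=n\rho(\mathsf E)(H-\mathsf E),\qquad\nu_n=a_n\rho(\mathsf E),\qquad\nu=a\rho(\mathsf E).$$
The eigenvalues of $D_n+i\nu_nW$ are $\zeta_j=n\rho(\mathsf E)(z_j-\mathsf E)$, where $z_j$ are those of $H+ia_nW/n$. Consider three conditions.

- **(B1)** $(\mathsf E,\xi_n)\Rightarrow(\mathsf E,\xi)$, with $\xi$ a sine process independent of $\mathsf E$.
- **(B2)** $K_n$ is tight. Either $d_n\to0$ in probability, or $W$ is Gaussian.
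- **(B3)** For some continuous real function $c$ and every $\delta>0$,
$$\lim_{y\to\infty}\limsup_n\mathbb P\big(|\Re m_n(\mathsf E+iy/n)-c(\mathsf E)|>\delta\big)=0.$$

*Wigner matrices satisfy these conditions* with $\mathsf E=E\in(-2,2)$ and $\rho=\rho_{sc}$. Condition (B1) is (W1). Condition (B3) follows from (W3), with $c(E)=-E/2$. By (W2), $d_n\to0$. To bound $K_n$, use
$$\xi_n([-Y,Y])\le2Y\,\Im\operatorname{tr}(D_n-iY)^{-1}.\tag{11}$$
By (W3), the left side has $L^p$ norm at most $C_pY$ for $\rho M_0\le Y\le\rho n$. For larger $Y$ this bound is trivial. Summing over dyadic $Y$ shows that all moments of $K_n$ are bounded. So are those of $\gamma_n$, because $|\gamma_n|\le|\operatorname{tr}(D_n-iY)^{-1}|+C_YK_n$ for fixed $Y$.

**Proposition 8.** Assume (B1)–(B3). Then $(\mathsf E,\{\zeta_j\})$ and $(\mathsf E,\{\Re\zeta_j\})$ converge in law. Conditionally on $\mathsf E$, the limits are $\mathrm{FKS}_{\sqrt2\nu}$ and $\mathrm{Sine}_{\sqrt2\nu}$. Moreover, for every $\sigma>0$ the real parts of $\mathrm{FKS}_\sigma$ have the law of $\mathrm{Sine}_\sigma$.

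*Proof.* **The shift is determined by $(\mathsf E,\xi)$.** Abbreviate $\rho=\rho(\mathsf E)$ and $c=c(\mathsf E)$. For every $y>0$,
$$\gamma_n=\rho^{-1}\Re m_n(\mathsf E+iy/n)-\Re Q_n(i\rho y).$$
By (B2) and (B3), $\gamma_n$ is tight. By (4) and (B3), every subsequential limit $(\mathsf E,\xi,\gamma)$ satisfies
$$\gamma=c/\rho-\lim_{y\to\infty}\Re Q_\xi(i\rho y)\quad\text{in probability}.$$
Now
$$-\Re Q_\xi(iY)=\int\Big(\frac x{1+x^2}-\frac x{Y^2+x^2}\Big)\,\xi(dx).$$
The integrand is odd and integrable, and it converges in $L^2(\mathbb R)$ as $Y\to\infty$. The sine process satisfies $\operatorname{Var}\int f\,d\xi\le\int f^2$. Hence $-\Re Q_\xi(iY)$ converges in mean square to a function $\gamma_*(\xi)$. It follows that $\gamma=c/\rho+\gamma_*(\xi)$.

**Convergence.** Let $\mathcal L_\nu$ be the law of $\mathcal Z_\nu(\xi)+\nu^2\gamma_*(\xi)$, with $\xi$ a sine process. It depends only on $\nu$. The $\zeta_j$ are the eigenvalues of $A_n+\nu_n^2\gamma_n$. By Proposition 7, every subsequence has a further subsequence along which $(\mathsf E,\{\zeta_j\})$ converges. The conditional law of the limit is $\mathcal L_\nu$ translated by $\nu^2c/\rho$. So the whole sequence converges.

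**Real parts.** If $|\Re z|\le L$ and $|z|\ge2L$, then $\operatorname{dist}(z,\mathbb R)\ge|z|/2$. Since $K_n$ and $\gamma_n$ are tight, Lemma 6(a) gives, for every $L$,
$$\lim_{R\to\infty}\limsup_n\mathbb P\big(\exists j:\ |\Re\zeta_j|\le L,\ |\zeta_j|>R\big)=0.\tag{12}$$
Having a point in a given open set is an open condition, so the limit process satisfies the corresponding estimate. Its real parts are therefore locally finite, and $\{\Re\zeta_j\}$ converges to them, jointly with $\mathsf E$.

**Identification.** Fix $\nu>0$ and $\sigma=\sqrt2\nu$. Apply the above with $H$ a GUE matrix, $W$ Gaussian and $\mathsf E=0$. Then $c=0$ and $\rho=1/\pi$. Put $\tau_n=1-\sigma^2/(n\rho^2)$ and $a_n^2=n(1-\tau_n)/(1+\tau_n)$, so that $a_n\rho\to\nu$.

The matrix $H+ia_nW/n$ is $1+O(1/n)$ times an elliptic Ginibre matrix with parameter $\tau_n$. The Gaussian result quoted in Section 1.1 and the method of moments give $\mathcal L_\nu=\mathrm{FKS}_\sigma$. By (9) and (10), the real parts of this process form $\mathrm{Sine}_\sigma$. Both laws are invariant under real translations, so the shift $\nu^2c/\rho$ has no effect. ∎

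### 5.2 Proof of Theorem 1

Proposition 8 gives both convergences in law. It also shows that the gap probability of $\mathrm{Sine}_\sigma$ is the probability that $\mathrm{FKS}_\sigma$ avoids a vertical strip, which is $G_\sigma$. The inner limit in (b) is therefore
$$\frac{G_\sigma(s)-G_\sigma(s+h)}{1-G_\sigma(h)}.$$
Since $G_\sigma'(0)=-1$, this tends to $-G_\sigma'(s)=1-\wp(s,\sigma)$ as $h\downarrow0$.

Suppose now that all moments of the entries of $W$ are bounded. Let $N$ count the $\zeta_j$ in a fixed disc $|z|\le r$. By Lemma 6(c), for every $q$,
$$\mathbb P(N>C_qR^{56})\le\mathbb P\big(C_0K_n^{12}+r+\nu_n^2|\gamma_n|>R\big)+C_qR^{-q/8}.$$
All moments of $K_n$ and $\gamma_n$ are bounded, so all moments of $N$ are bounded uniformly in $n$.

For $f\in C_c(\mathbb C^k)$, the sum of $f(\zeta_{j_1},\dots,\zeta_{j_k})$ over distinct indices thus converges in law and is uniformly integrable. Its expectation converges, as claimed. ∎

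## 6. Proof of Theorem 2

Condition (B1) is assumption 1. We first show that averaging over the energy makes (B2) and (B3) automatic.

**Condition (B2).** For $\varepsilon>0$ and any real $\lambda$,
$$\int_{\{\rho>\varepsilon\}}\big(1+n\rho(E)|\lambda-E|\big)^{-5/3}\rho(E)\,dE\le\frac{3\|\rho\|_\infty}{n\varepsilon}.$$
Summing over the eigenvalues gives
$$\mathbb E\big[K_n1_{\rho(\mathsf E)>\varepsilon}\big]\le1+\frac C\varepsilon,\qquad\mathbb E\big[d_n1_{\rho(\mathsf E)>\varepsilon}\big]\le\frac C\varepsilon\,\mathbb E\,\frac1n\sum_j\|v_j\|_\infty .$$
Since $\mathbb P(\rho(\mathsf E)\le\varepsilon)\to0$ as $\varepsilon\to0$, (B2) follows.

**Condition (B3).** The function $u_{n,y}(E)=\pi^{-1}\Im m_n(E+iy/n)$ is a probability density. Hence
$$\tfrac12\,\mathbb E\|u_{n,y}-\rho\|_{L^1}=\mathbb E\int(\rho-u_{n,y})_+\,dE=\mathbb E\Big(1-\tfrac1\pi\Im Q_n\big(i\rho(\mathsf E)y\big)\Big)_+ .$$
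By (B1), (B2) and (4), this converges as $n\to\infty$ to the same expression with $Q_\xi$. For the sine process, $\Im Q_\xi(iY)$ has mean $\pi$ and variance at most $\pi/(2Y)$. Therefore
$$\lim_{y\to\infty}\limsup_n\mathbb E\|u_{n,y}-\rho\|_{L^1}=0.$$

Put $c(E)=\mathrm{p.v.}\int\frac{\rho(x)}{x-E}\,dx$. This function is continuous because $\rho$ is Hölder continuous. We also have $\Re m_n(E+iy/n)=\mathrm{p.v.}\int\frac{u_{n,y}(x)}{x-E}\,dx$. Kolmogorov's weak $(1,1)$ inequality for the Hilbert transform gives
$$\operatorname{Leb}\{E:\ |\Re m_n(E+iy/n)-c(E)|>\delta\}\le C\delta^{-1}\|u_{n,y}-\rho\|_{L^1}.$$
Since $\rho$ is bounded, (B3) follows.

**Passing to the empirical measure.** Put $\eta_n^E=\{n\rho(E)(r_j-E)\}$ and $\sigma(E)=\sqrt2a\rho(E)$. By Proposition 8, $(\mathsf E,\eta_n^{\mathsf E})\Rightarrow(\mathsf E,\eta)$, where $\eta$ is conditionally $\mathrm{Sine}_{\sigma(\mathsf E)}$.

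Let $\phi\ge0$ be continuous with compact support in $\{\rho>0\}\times[0,\infty)$. Define
$$\bar\phi(E)=\int\phi(E,s)\,\wp(ds,\sigma(E)),\qquad F_\ell(E,\eta)=\frac1\ell\sum\phi(E,y'-y),$$
where the sum runs over pairs of consecutive points $y\le y'$ of $\eta$ in $(0,\ell)$.

The sine process is mixing [S], and independent displacements preserve ergodicity [DV, Chapter 12]. So $\mathrm{Sine}_\sigma$ is stationary, simple and ergodic, with unit intensity. By the Palm–Khinchin formula [DV, Section 3.4], its Palm spacing distribution is $1+G_\sigma'=\wp(\cdot,\sigma)$. The ergodic theorem gives
$$F_\ell(\mathsf E,\eta)\to\bar\phi(\mathsf E)\quad\text{almost surely as }\ell\to\infty.\tag{13}$$

Fix $\ell$. The pair $(r_j,r_{j+1})$ contributes to $F_\ell(E,\eta_n^E)$ only if $\rho(E)$ exceeds a positive constant and $0<r_j-E<\ell/(n\rho(E))$. For such $E$ we have $\rho(E)=(1+o(1))\rho(r_j)$, uniformly. These $E$ therefore have $\rho$-mass at most $(1+o(1))\ell/n$. Uniform continuity of $\phi$ gives
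$$\int F_\ell(E,\eta_n^E)\rho(E)\,dE\le\Sigma_n(\phi)+o(1),$$
with a deterministic error.

The function $(\bar\phi-F_\ell)_+$ is bounded, and it is almost surely continuous at $(\mathsf E,\eta)$. Hence
$$\limsup_n\mathbb E\big(\Sigma(\phi)-\Sigma_n(\phi)\big)_+\le\mathbb E\big(\bar\phi(\mathsf E)-F_\ell(\mathsf E,\eta)\big)_+ .$$
By (13), the right side tends to zero as $\ell\to\infty$.

Approximating from below, we obtain $\Sigma_n(\phi)\ge\Sigma(\phi)-o(1)$ in probability for every continuous $\phi$ with $0\le\phi\le1$. Apply this also to $1-\phi$. Since $\Sigma$ has mass one and $\Sigma_n$ has mass at most one, $\Sigma_n(\phi)\to\Sigma(\phi)$ in probability. ∎

## 7. Proof of Theorem 3

Put $D_n=n^{2/3}(H-2)$. By (W2), $\xi_n$ converges to the Airy process $\xi$, its largest point is tight, and $d_n\to0$ in probability. By (W3), for $1\le Y\le n^{2/3}$,
$$\mathbb E\big|\operatorname{tr}(D_n-iY)^{-1}-n^{1/3}m_{sc}(2+iYn^{-2/3})\big|\le C/Y.\tag{14}$$
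Recall that $m_{sc}(2+w)=-1+\sqrt w+O(|w|)$. So (11) and (14) give $\mathbb E\,\xi_n([-Y,Y])\le CY^{3/2}$. This bound is trivial for $Y>n^{2/3}$. Since $5/3>3/2$, the sequence $K_n$ is tight.

For fixed $Y$, (14) also gives
$$\limsup_n\mathbb E\big|\gamma_n+n^{1/3}+\Re Q_n(iY)-\sqrt{Y/2}\,\big|\le C/Y.$$
Thus $\gamma_n+n^{1/3}$ is tight. Every subsequential limit $(\xi,\gamma)$ of $(\xi_n,\gamma_n+n^{1/3})$ satisfies
$$\gamma=\lim_{Y\to\infty}\big(\sqrt{Y/2}-\Re Q_\xi(iY)\big)\quad\text{in probability}.$$
So the law of $(\xi,\gamma)$ is determined by the Airy process alone.

The $\zeta_j$ are the eigenvalues of $A_n+\nu^2(\gamma_n+n^{1/3})$. By Proposition 7 they converge to $\mathcal Z_\nu(\xi)+\nu^2\gamma$, whose law does not depend on the entry distributions.

Suppose that $\operatorname{spec}D_n\subset(-\infty,L]$, $\Re z\ge-L$ and $|z|\ge2L$. Then $\operatorname{dist}(z,\operatorname{spec}D_n)\ge|z|-L\ge|z|/2$. So Lemma 6(a) gives (12) with the strip replaced by the half-plane $\Re\zeta_j\ge-L$. It follows that the real parts, and their maximum, converge to those of the limit process.

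It remains to identify these real parts in the Gaussian case. Apply (9) with $a=\nu n^{1/3}$, and write $\epsilon=\nu^2n^{-1/3}$. The points $\Re\zeta_j$ have the law of
$$(1+\epsilon)^{-1/2}(x_j+\nu g_j)+2n^{2/3}\big((1+\epsilon)^{-1/2}-1+\epsilon/2\big).$$
The last term tends to $\frac34\nu^4$. By (10), the limit is $\{\mathfrak a_j+\nu g_j+\frac34\nu^4\}$. ∎

## 8. Proof of Theorem 4(b)

Put $\rho=\rho_{sc}(E)$ and $\nu=\sigma/\sqrt2$. By part (a), $\{y_j\}$ has the law of $\{n\rho(\mu_j-E)+\nu g_j\}$.

The GUE correlation kernel is $O(n)$ everywhere, for example by Mehler's formula. Uniformly for $u,v$ in compact subsets of $(-2,2)$, it equals
$$\frac{\sin\big(\pi n\int_v^u\rho_{sc}\big)}{\pi(u-v)}+O(1).$$
This is the bulk case of [KSSV, Theorem 1.3]. Hence the kernel $k_n$ of $\{n\rho(\mu_j-E)\}$ satisfies, for all real $x,x'$,
$$|k_n(x,x')|\le C,\qquad|k_n(x,x')-\operatorname{sinc}(x-x')|\le C(1+|x|+|x'|)/n.$$
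When $|x|+|x'|\ge cn$, the second bound follows from the first.

The correlation functions of $\{y_j\}$ are the continuous functions
$$R_k^n(t_1,\dots,t_k)=\mathbb E\det\big[k_n(t_i+\nu g_i,\,t_j+\nu g_j)\big]_{i,j\le k}.$$
The correlation functions $R_k$ of $\mathrm{Sine}_\sigma$ are given by the same formula with the sine kernel, and $0\le R_k\le1$. Replacing one row at a time and using Hadamard's inequality, we get
$$|R_k^n-R_k|\le C^kk^{k/2+2}(1+\sigma)/n\quad\text{on }[0,s_0]^k.\tag{15}$$

The probability of two points in $(-h,0]$ is $O(h^2)$. Inclusion–exclusion therefore gives
$$p_{n,\tau}(s)=\frac1{R_1^n(0)}\sum_{k\ge0}\frac{(-1)^k}{k!}\int_{[0,s]^k}R_{k+1}^n(0,t)\,dt.$$
Similarly, differentiating at $h=0$ the inclusion–exclusion series for the gap probability of $\mathrm{Sine}_\sigma$ on $(-h,s]$ gives
$$1-\wp(s,\sigma)=\sum_{k\ge0}\frac{(-1)^k}{k!}\int_{[0,s]^k}R_{k+1}(0,t)\,dt.\tag{16}$$

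By (15), the two series differ by $O((1+\sigma)/n)$, and $R_1^n(0)=1+O((1+\sigma)/n)$. Since $\sigma\le\sqrt n$, we have $R_1^n(0)\ge1/2$ for large $n$, uniformly in $\tau$. This proves the bound. ∎

**Remarks.** By dominated convergence in (16), $\wp(s,\sigma)$ tends to the Gaudin–Mehta law as $\sigma\to0$ and to $1-e^{-s}$ as $\sigma\to\infty$. Theorem 4(b) thus gives Poisson spacings whenever $n(1-\tau)\to\infty$.

Formula (16) also gives
$$\partial_s\wp(0,\sigma)=R_2(0,0)=1-\mathbb E\operatorname{sinc}^2(\sigma g)>0.$$
So the spacing density does not vanish at $s=0$ for any $\sigma>0$. This corrects the small-$s$ expansion stated in Theorem 1.12 of the arXiv version of [BL1].
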